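\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\La{\Lambda}
\def\tr{{\rm tr}\,}
\def\eps{\varepsilon}

\begin{document}
\title{Softly broken conformal symmetry\\[1mm]
and the uniqueness of supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a renormalizable theory of scalars and fermions, with
arbitrary field content, the quadratic divergences cancel to all orders
independently of the shape of a smooth cutoff only if the theory is
supersymmetric. Without supersymmetry the couplings must therefore be
correlated with the cutoff, as was assumed in the proposal of softly broken
conformal symmetry. For $N$ field components, cancellation through $9N+6$
loops already forces a Wess-Zumino model. This is optimal up to a constant
factor: there are non-supersymmetric theories in which the cancellation holds,
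for every cutoff scale and shape, at all orders below $N/12$. For gauge
theories, including the Conformal Standard Model, we obtain a two-loop
obstruction but no characterization of supersymmetry.
\end{abstract}
\maketitle

Whether an elementary scalar can remain light under a very high cutoff has
been a central question of particle physics since Veltman's study of quadratic
divergences \cite{Veltman}. Chankowski, Lewandowski, Meissner and Nicolai
\cite{CLMN} regard the cutoff $\La$ as physical, and describe two ways for the
coefficient $f^{\rm quad}$ of $\La^2$ in the scalar masses to vanish. It may
vanish automatically, as in supersymmetric theories. Or it may vanish for one
distinguished cutoff, with which an underlying theory is assumed to correlate
the bare couplings. They showed at one loop that this second form of `softly
broken conformal symmetry' (SBCS) is possible in the Conformal Standard Model
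(CSM) with $\La$ near the Planck scale. The two-loop coefficient was later
computed for a general theory in \cite{CLM} (see also \cite{HKO}), and the
phenomenology was developed in \cite{LMN}. These works leave open whether the
correlation with the cutoff is really needed. A non-supersymmetric theory in
which the complete $f^{\rm quad}$ vanished automatically would offer a third
way.
\vskip0.2cm

The question is an old one, and the evidence points both ways. Inami, Nishino
and Watamura \cite{INW} found that two-loop cancellation implies supersymmetry
for one Majorana fermion and at most two spin-zero fields. Deshpande, Johnson
and Ma \cite{DJM} reached the same conclusion in several classes of models by
requiring the one-loop conditions to be renormalization group invariant (see
\cite{MPZ} for a review). On the other hand, Jack and Jones \cite{JJ} and van
Kessel \cite{vK} found non-supersymmetric theories without quadratic
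divergences at two loops, and van Kessel asked how many loops are needed to
force supersymmetry, if any number is enough. No fixed number can suffice,
because the twisted theory spaces of Arkani-Hamed, Cohen and Georgi \cite{ACG}
postpone the divergence to an order that grows with the number of fields. Here
we answer the question for all theories of scalars and fermions, taking
`automatically' to mean `independently of the shape of the cutoff', and we
find the necessary number of loops up to a constant factor.
\vskip0.2cm

The theories we consider contain real scalars $\phi\in B=\mathbb R^{n_s}$,
$n_f$ Weyl fermions $\psi$, and real auxiliary fields
$F\in A=\mathbb R^{n_A}$. The Euclidean Lagrangian is
\beq\label{L}
{\cal L}=\tfrac12\phi\cdot(-\partial^2)K^{-1}\phi
+\bar\psi\,\bar\sigma\!\cdot\!\partial\,K^{-1}\psi
-\tfrac12\eta(F,K^{-1}F)
+\tfrac12\big(\phi_a\,\psi^Ty_a\psi+{\rm h.c.}\big)
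+\tfrac12\eta\big(F,C(\phi,\phi)\big)+V_0(\phi).
\eeq
The $y_a$ are complex symmetric matrices, $V_0$ is a real quartic form, $\eta$
is a non-degenerate symmetric form of any signature, and $C:B\times B\to A$ is
a symmetric bilinear map whose values span $A$. The scalar potential is
$V=V_0+\frac18\eta(C(\phi,\phi),C(\phi,\phi))$. Every quartic potential can be
written in this way, for instance with $A=0$. We allow all such splittings and
regard the choice as part of the cutoff prescription. Masses and cubic
couplings do not affect $f^{\rm quad}$ and are omitted.

The function $K(k^2/\La^2)$ is smooth and rapidly decreasing, with $K(0)=1$,
and it multiplies every propagator. We choose this class of cutoffs because
supersymmetry survives in it \cite{IZ}, so that an automatic cancellation is
possible at all. The prescription of \cite{CLMN} is treated at the end.

To define $f^{\rm quad}$ without infrared ambiguities we use a Wilsonian
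regulator \cite{Pol}: the propagators are multiplied by a smooth factor which
vanishes near $k=0$ and equals one for $|k|\geq\mu$. A scalar mass term and a
term linear in $F$ are added to (\ref{L}). They are adjusted order by order so
that the one-particle irreducible (1PI) functions of $\phi\phi$ and of $F$
vanish at zero momentum. After elimination of $F$ they give the bare mass
matrix
\beq
m_B^2=-\La^2f^{\rm quad},\qquad f^{\rm quad}=\sum_{L\geq1}f_L ,
\eeq
where $L$ counts loops. When the cutoff is varied one may keep fixed either the
bare or the renormalized couplings. In the second case all terms of dimension
four receive counterterms, fixed by normalization conditions at zero momentum.
Everything below holds in both cases.

Fix any cutoff function $K_0$, for example a Gaussian, and deform it to
\beq\label{K}
K=K_0+\sum_rt_rh_r ,
\eeq
with finitely many smooth $h_r$ of compact support in $(0,\infty)$. We call the
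cancellation at $L$ loops {\em robust} if $\tr f_L\to0$ as $\La/\mu\to\infty$,
for every choice of the $h_r$ and all sufficiently small $t_r$. Let
$N=n_s+n_A+2n_f$. Our main result is that {\em the following three statements
are equivalent:}
\begin{itemize}
\item[(a)] {\em the cancellation is robust at every even order $L\leq9N+6$;}
\item[(b)] {\em $f_L=0$ for all $L$, all $K$ and all $\La$;}
\item[(c)] {\em apart from decoupled free fields, (\ref{L}) is a Wess-Zumino
model with a cubic superpotential.}
\end{itemize}
That (b) implies (a) is trivial. That (c) implies (b) is the
non-renormalization theorem \cite{GSR}. Both regulators preserve supersymmetry,
and for $\mu>0$ the loop corrections are integrals over the whole superspace
which are regular at zero momentum. They contain neither an $F$ tadpole nor an
$F$-independent scalar potential, and they call only for supersymmetric kinetic
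counterterms. What has to be shown is that (a) implies (c).
\vskip0.2cm

We set $\La=1$ and take for the $h_r$ non-negative bumps, supported in thin
disjoint shells around chosen radii $|k|$ and positive at these radii. At fixed
$\mu$, $\tr f_L$ is a polynomial of bounded degree in the $t_r$. If it tends to
zero for all small $t_r$, so does each of its coefficients. The coefficients
used below are independent of $\mu$ once $\mu$ is small, so they must vanish.

By the forest formula \cite{Zim}, each contribution to the $\phi\phi$
counterterm comes from an $L$-loop 1PI graph in which some nested or disjoint
subgraphs with two, three or four legs may have been replaced by their values
or derivatives at zero momentum. It is thus a product of {\em pieces}, each a
1PI graph with vanishing external momenta. A $j$-loop graph with $e$ legs and
$v$ quartic vertices has $3j-3+e-v$ lines. The degree of $f_L$ is therefore at
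most $3L-1$, and this degree is reached only by cubic graphs in the $\phi\phi$
counterterm \cite{FOOTNOTE}.

As a first step we show that $V_0=0$. Take $L=2$, three shells at radii $4R$,
$5R$, $6R$ with widths proportional to $R$, and consider the coefficient of
$t_1t_2t_3$. A one-loop integral at zero external momentum involves only one
radius. Products of two such integrals, which include all counterterm
contributions, therefore drop out. In the remaining graphs every line carries
one of three momenta with $k_1+k_2+k_3=0$, one in each shell. If there are more
than three lines, a factor $K_0(k_i^2)$ is left over, and the contribution
decreases faster than any power of $R$. The only graph with exactly three lines
is the sunset with two vertices $V_0$. It gives a non-zero constant times
\beq\label{sunset}
R^2\sum_{a,b,c,d}(\partial_a\partial_b\partial_c\partial_dV_0)^2 .
\eeq
Letting $R\to\infty$ we obtain $V_0=0$.
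\vskip0.2cm

The central step is to find a similar sum of squares at high orders. Define
$C_a:B\to A$ by $C_a\chi=C(e_a,\chi)$, and its adjoint $C_a^*:A\to B$ by
$\chi\cdot C_a^*F=\eta(C_a\chi,F)$. Let $E$ be the flavor space
$\mathbb C^{n_f}$ of the fermions, regarded as a {\em real} space with scalar
product $\langle u,u'\rangle={\rm Re}\,u^\dagger u'$. We introduce the real
linear operators
\beq
X_a(\chi,F)=(C_a^*F,\,C_a\chi)\quad{\rm on}\ B\oplus A,\qquad\qquad
Y_au=\overline{y_au}\quad{\rm on}\ E,
\eeq
and write $X_\phi=\phi_aX_a$ and so on. The $Y_a$ are symmetric, and
$Y_aY_b=\bar y_ay_b$. For even $m$ put
\beq\label{T}
T_{a_1\dots a_m}=\tr X_{a_1}\cdots X_{a_m}-2\,\tr Y_{a_1}\cdots Y_{a_m}.
\eeq
These real tensors are invariant under cyclic shifts and under reversal. They
resemble the supertraces of \cite{FGP}, but remember the order of the factors.

They arise as follows. Consider a ring of $m$ lines of momentum $k$, with $m$
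scalar lines of zero momentum attached by cubic vertices in the order
$a_1,\dots,a_m$, and leave out the factors $K$. The ring may alternate between
$\phi$ and $F$ lines, with propagators $1/k^2$ and $-\eta^{-1}$. The two ways of
alternating add up to $(-k^2)^{-m/2}\,\tr X_{a_1}\cdots X_{a_m}$. Otherwise the
ring is fermionic, with Majorana propagators $1/(i\gamma\cdot k)$ and vertices
$y_aP_L+\bar y_aP_R$. It has the same combinatorial factor and the opposite
sign, since both rings are terms of $\frac12{\rm Str}\ln$. Each chirality gives
a spinor trace of 2, so the fermionic ring is
$-2(-k^2)^{-m/2}\,[{\rm Tr}\,\bar y_{a_1}y_{a_2}\cdots y_{a_m}+{\rm c.c.}]$.
The bracket is the real trace of $Y_{a_1}\cdots Y_{a_m}$. Hence
\beq\label{ring}
{\rm ring}=(-k^2)^{-m/2}\,T_{a_1\dots a_m}.
\eeq
As a check, for the superpotential $y\Phi^3/6$ both $X_\phi^2$ and $Y_\phi^2$
equal $|y\Phi|^2$, on spaces of dimension 4 and 2, and $T_{\phi\dots\phi}=0$.
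\vskip0.2cm

We claim that {\em robust cancellation at an even order $m\geq6$ implies
$T_{a_1\dots a_m}=0$.} Put $n=m-1$ and
\beq
q_j=2^{j-1}\quad(1\leq j<n),\qquad q_n=q_1+\dots+q_{n-1}=2^{n-1}-1 .
\eeq
In every non-empty proper subset of these numbers the largest exceeds the sum
of the others. Consequently:
\begin{itemize}
\item[($*$)] if vectors of lengths $q_j$, $j\in J\neq\emptyset$, add up to
zero, then $J=\{1,\dots,n\}$.
\end{itemize}
For $0<\eps<1/(4q_n)$ we choose shells at the radii
\beq\label{radii}
{\rm soft:}\ \ \eps q_j\quad(1\leq j\leq n),\qquad\quad
{\rm hard:}\ \ 1+\eps(2^j-1)\ \ {\rm and}\ \ 2+\eps(2^j-1)\quad(0\leq j<n).
\eeq
Consider the monomial in which the two variables $t_r$ of the radii 1 and 2 are
squared and all others appear once. Its degree is $n+2m=3m-1$, the maximum at
$m$ loops. So only cubic graphs contribute, and each of their lines is assigned
to a shell: there are $n$ soft lines and two groups of $m$ hard lines. Exactly
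two pairs of lines share a shell.

No counterterm contributes to this monomial. Call a vertex of a piece
{\em bivalent} if exactly two lines of the piece meet there. Any further leg
carries zero momentum, so the two lines have equal $|k|$ and form one of the
two pairs. A piece cannot have three bivalent vertices, because two of them
would be joined by the same pair of lines, and these would make up the whole
piece. Now suppose that a subgraph with three or four legs has been replaced,
and take a minimal one. Its piece contains only cubic vertices and two-leg
insertions, so each of its legs sits at a separate bivalent vertex. This is
excluded. Thus only two-leg subgraphs can be replaced. But then the outermost
piece has bivalent vertices at its two external legs and at an insertion, which
is excluded as well.

We are left with ordinary connected graphs with $2m$ cubic vertices. Suppose
first that the momenta have exactly the lengths (\ref{radii}). One hard line
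cannot be balanced by two soft or external ones, and by ($*$) there is no vertex
without hard lines. So at least two hard lines end at every vertex. There are
only $4m$ such ends, and hence exactly two at every vertex. The hard lines
therefore form disjoint rings. Neighbors on a ring differ in radius by at most
$\eps q_n$, so each ring belongs to one group, and there are at least two rings.
The soft lines leaving a given ring carry total momentum zero, and there is at
least one of them. By ($*$) all $n$ soft lines leave it. It follows that there
are exactly two rings, joined by the $n$ soft lines as rungs. Each ring has
$m=n+1$ vertices and so carries one external leg.

The order of the rungs is also fixed. In units of $\eps$, the radius changes at
a vertex of a ring by at most the length of the line attached there. These
lengths add up to $2q_n$, which is also the least total change needed to pass
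from the smallest radius of the ring to the largest and back. So at every
vertex the change equals the length, rung $n$ joins the largest radius to the
smallest, and along the rest of the ring the radius is monotonic. Its successive
increments are $0,1,2,\dots,2^{n-2}$. On both rings the order is thus: external
leg, rung 1, rung 2, \dots, rung $n$.

A single graph survives, and it does occur, with all momenta parallel. There are
finitely many graphs and assignments of radii, so by compactness it remains the
only one if the shells are thin enough. We also take them thinner than $\eps^2$.
The product of the bumps is non-negative, and positive on an open set of loop
momenta.

It remains to sum over the fields on the lines. A scalar rung is of order
$\eps^{-2}$, a fermionic rung of order $\eps^{-1}$, and an auxiliary rung of
order one, while the rings are bounded. The leading term thus has only scalar
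rungs. Along each ring the momentum is constant up to $O(\eps)$, so (\ref{ring})
applies. After taking the trace over the external indices, the integrand that
multiplies the bumps is
\beq\label{squares}
c_m\,\eps^{-2n}\Big[\sum_{a,a_1,\dots,a_n}\big(T_{a\,a_1\dots a_n}\big)^2
+O(\eps)\Big],
\eeq
uniformly on their support, with a constant $c_m\neq0$. If $T\neq0$, this has a
fixed sign for small $\eps$, and the coefficient of our monomial cannot vanish.
The claim follows.
\vskip0.2cm

Assumption (a) now gives $T=0$ for all even $m$ with $6\leq m\leq9N+6$. Next we
show that {\em $T=0$ for all even $m\geq2$.} This is a question about traces of
words in matrices, of the kind which goes back to Specht \cite{Specht} and is
usually reduced to the length of a matrix algebra \cite{Papp}. We use the
following theorem of Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA}: if
a set of $d\times d$ matrices over a field generates the full matrix algebra,
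then the products of at most $3d/\sqrt2-2$ of them, including the empty product,
span it \cite{FOOTNOTE2}.

Let symbols $z_{ab}$ act as $X_aX_b$ on $B\oplus A$ and as $Y_aY_b$ on $E$.
Complexify these representations and pass to their composition factors. On
non-empty words in the $z_{ab}$ we then have
\beq
T=\sum_{i=1}^s\nu_i\,\tr\rho_i ,
\eeq
where the $\nu_i$ are non-zero integers and the $\rho_i$ are inequivalent
irreducible representations in which not all $z_{ab}$ vanish. Their dimensions
$d_1\leq\dots\leq d_s$ add up to at most $N$. Suppose that $s\geq1$. By
Burnside's theorem the image of $\rho_i$ is a full matrix algebra. It is
therefore spanned by words of length at most $\ell_i$, with
$\ell_i+1\leq\kappa d_i$ and $\kappa=3/\sqrt2$.

The kernel of $\rho_i$ is generated by its elements of degree at most
$\ell_i+1$, since these reduce every polynomial to one of degree at most
$\ell_i$. For $i\geq2$ this kernel is not contained in that of $\rho_1$. So there
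is a polynomial $r_i$ of degree at most $\ell_i+1$ with $\rho_i(r_i)=0$ and
$\rho_1(r_i)\neq0$. There is also a word $r_1$ of length three with
$\rho_1(r_1)\neq0$, because a full matrix algebra has no non-zero nilpotent
ideal. Every $d_1\times d_1$ matrix is the image of a polynomial of degree at
most $\ell_1$. We can thus choose such polynomials $p_1,\dots,p_s$, one after
another, so that
\beq
P=r_1p_1r_2p_2\cdots r_sp_s
\eeq
has $\tr\rho_1(P)\neq0$. All other $\rho_i$ annihilate $P$, and so $T(P)\neq0$.
But the words in $P$ have length at least 3 and at most
$3+\sum_{i\geq2}(\ell_i+1)+s\ell_1\leq3+2\kappa N$. They correspond to
$6\leq m\leq6+4\kappa N\leq9N+6$, where $T$ vanishes. This contradiction shows
that $s=0$.
\vskip0.2cm

The last step is to construct the superpotential. The operators $C_a^*C_b$ on
$B$ form a set closed under transposition. Hence $B$ is an orthogonal sum of
their common kernel $B_0$ and of irreducible subspaces $B_\alpha$,
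$\alpha\geq1$. Let $A_\alpha$ be the span of $C(B,B_\alpha)$. Because
\beq\label{CC}
\eta(C_a\chi,C_b\chi')=\chi\cdot C_a^*C_b\chi' ,
\eeq
the $A_\alpha$ are mutually $\eta$-orthogonal. Since they span $A$ and $\eta$ is
non-degenerate, $A_0=0$ and $A$ is their direct sum. The symmetry of $C$ then
gives $C(B_\alpha,B_\beta)\subset A_\alpha\cap A_\beta=0$ for
$\alpha\neq\beta$. So for $\phi\in B_\alpha$ the operator $X_\phi$ acts only
within $B_\alpha\oplus A_\alpha$, and it vanishes for $\phi\in B_0$.

The fermions split in the same way. For $\phi\in B_0$, the equation
$T_{\phi\phi}=0$ gives $Y_\phi=0$. For $\phi$ and $\chi$ in different blocks,
$T_{\phi\chi\chi\phi}=0$ gives $Y_\chi Y_\phi=0$. The spaces $E_\alpha$ spanned
by the images of the $Y_\phi$, $\phi\in B_\alpha$, are therefore mutually
orthogonal complex subspaces, and their orthogonal complement consists of free
fermions. As $V_0=0$, the theory decomposes into free fields and independent
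blocks. From now on we consider one block and drop the index $\alpha$.

Under the $z_{ab}$, the space $B$ is irreducible. So is $A$. Indeed, if
$A'\neq0$ is invariant under all $C_aC_b^*$, then $\sum_bC_b^*A'$ is invariant
under all $C_a^*C_b$, and it is non-zero because $\eta$ is non-degenerate. It
therefore equals $B$, and $A'\supset\sum_aC_aB=A$. The space $E$ is a direct sum
of irreducible subspaces, because the $Y_a$ are symmetric, and the $z_{ab}$
vanish on none of them. Completely reducible representations without null
summands are determined by their traces. Thus $T=0$ gives
\beq
B\oplus A\simeq E\oplus E .
\eeq
The left side has two irreducible summands. Hence $E$ is irreducible and
$B\simeq E$.

Let $U:E\to B$ be an isomorphism, so that $UY_aY_b=C_a^*C_bU$. By transposition,
$U^TU$ commutes with all $Y_aY_b$. Its eigenspaces are invariant, so it is a
multiple of the identity, and we may take $U$ to be an isometry. Equation
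(\ref{CC}) then becomes
\beq\label{iso}
\eta\big(C(\phi,Uu),\,C(\phi',Uu')\big)=\langle Y_\phi u,\,Y_{\phi'}u'\rangle .
\eeq
Consequently $C(\phi,Uu)\mapsto Y_\phi u$ defines an isometry of $A$ onto $E$.
In particular $\eta$ is positive, and the symmetry of $C$ implies
\beq\label{sym}
y_{Uu}\,u'=y_{Uu'}\,u .
\eeq
Now consider $w(u,u',u'')=u'^{\,T}y_{Uu}\,u''$. It is complex bilinear and
symmetric in its last two arguments, and by (\ref{sym}) it is symmetric in the
first two. It is therefore a totally symmetric {\em complex} trilinear form.
Define canonically normalized complex scalars and a holomorphic function by
\beq
\phi=\sqrt2\,U\Phi,\qquad\qquad W(\Phi)=\tfrac{\sqrt2}{6}\,w(\Phi,\Phi,\Phi).
\eeq
Then $\phi_ay_a=W''(\Phi)$, and the isometry (\ref{iso}) maps $C(\phi,\phi)$ to
$2\sqrt2\,\overline{W'(\Phi)}$. Writing the image of $F$ as $\sqrt2\,G$, we find
for the auxiliary terms of (\ref{L})
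\beq
-\,G^\dagger K^{-1}G+\big(G_i\,\partial_iW+{\rm c.c.}\big),
\eeq
so that $V=|W'|^2$. This is the Wess-Zumino Lagrangian, and the proof that (a)
implies (c) is complete.
\vskip0.2cm

The linear growth of the number of loops cannot be improved. To see this we
adapt the twist of \cite{ACG}. Take $p\geq5$ chiral multiplets with
$W=g\sum_j\Phi_j^2\Phi_{j+1}$, $g>0$, $j\in\mathbb Z_p$. Keep the bosonic part
of the Lagrangian, but replace the Yukawa terms by
\beq
g\sum_j\big(2s_j\Phi_j\psi_j\psi_{j+1}+\Phi_{j+1}\psi_j\psi_j\big)+{\rm h.c.},
\qquad s_1=\dots=s_{p-1}=1,\quad s_p=-1 .
\eeq
The potential is non-negative and $N=6p$. In a graph with only bosonic legs all
fermion lines close into loops, along which the index $j$ changes by at most one
at each vertex. A loop with fewer than $p$ vertices cannot wind around
$\mathbb Z_p$, so it contains $s_p$ an even number of times. A graph for $f_L$
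has at most $2L$ vertices. For $2L<p$ it thus has the same value as in the
supersymmetric model, and so do its subtractions, which do not alter its flavor
factor. Hence {\em $f_L=0$ for all $L<N/12$, all $K$ and all $\La$.}

Yet this theory is not supersymmetric in any basis. Otherwise (\ref{sym}) would
hold with an invertible real linear $U$. With $U_j(u)$ the $\Phi_j$ component of
$Uu$, the expression
\beq
s_jU_j(u)\,u'_{j+1}+U_{j+1}(u)\,u'_j+s_{j-1}U_{j-1}(u)\,u'_{j-1}
\eeq
would be symmetric in $u$ and $u'$ for every $j$. Taking $u=e_k$ with
$k\neq j,j\pm1$ gives $U_j(e_k)=U_{j\pm1}(e_k)=0$. As $p\geq5$, it follows that
$U_j(e_k)=0$ whenever $k\neq j$. Taking $u=e_j$, $u'=e_{j+1}$ gives
$U_{j+1}(e_{j+1})=s_jU_j(e_j)$. Going once around the chain we find
$U_j(e_j)=0$, so $U$ is not invertible.
\vskip0.2cm

Let us compare this with the SBCS condition $f^{\rm quad}=0$ for {\em one given}
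positive $K$. In terms of bare couplings, that condition can always be solved as
a formal series. The quartic form $V_0$ enters $f_1$ through its Laplacian, and
the Laplacian maps quartic forms onto quadratic forms. So $f_1$ can be canceled
by the choice of $V_0$, and each higher $f_L$ by a correction to $V_0$ of order
$L-1$. The solution must, however, depend on $K$ unless its leading couplings
are supersymmetric. For if the couplings were $K$-independent power series,
their corrections would enter the $L$-loop condition only through the $f_{L'}$
with $L'<L$. These cannot contribute to the coefficients (\ref{sunset}) and
(\ref{squares}), and our proof would apply to the leading couplings.
Cancellations between different loop orders therefore give no way around the
result.

The prescription of \cite{CLMN}, which replaces $k^\mu$ by $k^\mu/r(k^2)$ with
a Gaussian $r$, is more restrictive than (\ref{L}). It gives a factor $r^2$ to
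each scalar line and $r$ to each fermion line, and it uses no auxiliary fields.
Deform $r$ as in (\ref{K}), with the three shells used for (\ref{sunset}). At
two loops the monomial $t_1^3t_2t_3^2$ arises only from the fermion loop with a
scalar chord and both legs on the same fermion line. Its coefficient is
proportional to ${\rm Tr}(\sum_ay_a^\dagger y_a)^2$ times an integral whose
integrand has the sign of $k_1\cdot k_2$, which is fixed on the shells. Robust
cancellation thus requires $y_a=0$, and then the monomial $t_1^2t_2^2t_3^2$
gives $V=0$. With this prescription no interacting theory of scalars and
fermions is robust at two loops.

The argument leading to (\ref{sunset}) also applies with gauge fields. Multiply
the vector and ghost propagators by $K$, in any covariant gauge with $\xi\geq0$,
and keep the usual gauge vertices. The one-loop counterterms which restore BRST
invariance do not contribute to $t_1t_2t_3$. There is one new graph with three
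lines, the sunset made of two vertices with two scalars and two vectors each.
It has the same sign as (\ref{sunset}), and it is non-zero as soon as some
scalar is charged. For this class of cutoffs, therefore, {\em no} choice of the
scalar and Yukawa couplings of the Standard Model or of the CSM makes the
two-loop cancellation robust. Since such a cutoff also breaks the supersymmetry
of supersymmetric gauge theories, this obstruction does not characterize them.
\vskip0.2cm

In summary, for theories of scalars and fermions regulated as in (\ref{L}) the
two possibilities of \cite{CLMN} are the only ones: either the theory is
supersymmetric, or the vanishing of the complete quadratic divergence requires a
correlation between the couplings and the cutoff. The best that a
non-supersymmetric theory with $N$ components can do without such a correlation
is to postpone the divergence to a loop order proportional to $N$. These
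statements are perturbative, and they concern an open set of cutoff shapes, not
a single one. Whether supersymmetry is singled out in the same way among gauge
theories, with a regulator that respects both symmetries, remains open.

\begin{thebibliography}{99}
\bibitem{FOOTNOTE} At $j$ loops the $F$ tadpole has at most $3j-2$ lines, a
kinetic counterterm at most $3j-1$, and the counterterm of $C$ at most $3j$.
The terms of $f_L$ produced by eliminating $F$ or by rescaling the fields thus
have degree at most $3L-2$. Including $K^{-1}$ in the kinetic counterterms only
lowers the degree of the graphs that contain them.
\end{thebibliography}

\end{document}
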